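\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Quadratically many limit cycles in Abel equations]
{Quadratically many limit cycles in trigonometric\\ Abel equations and from hyperbolic polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Smale--Pugh problem asks for the maximum number of limit cycles of the Abel equation $x'=A(t)x^3+B(t)x^2$ in terms of the degrees of the trigonometric polynomials $A$ and $B$. The known lower bounds are linear in the degrees. We prove that this number grows at least quadratically. First, using the relation between a fold and its involution, we construct a composition of $8m+2$ maps $u\mapsto u^r+a$ with $m^2-1$ hyperbolic fixed points. Then, we obtain such compositions as limits of rescaled return maps of hyperbolic polycycles, and we realize the required polycycles in explicit Abel equations. As an application, we show that the elementary bifurcation numbers of the Hilbert--Arnold problem also grow at least quadratically.
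\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

Counting the limit cycles of the Abel equation
\begin{equation}\label{abel}
x'=A(t)x^3+B(t)x^2,
\end{equation}
where $A$ and $B$ are real trigonometric polynomials, is a classical one-dimensional version of Hilbert's sixteenth problem. The limit cycles around a focus of a planar quadratic vector field, for instance, are periodic solutions of an equation of this form (see \cite{cherkas,linsneto}).

A {\it limit cycle} of \eqref{abel} is an isolated $2\pi$-periodic solution. It is {\it hyperbolic} if the derivative of the period map at its initial value differs from $1$. Let $\mathcal H(n_1,n_2)$ be the supremum of the number of limit cycles of \eqref{abel} when $\deg A\leq n_1$ and $\deg B\leq n_2$. Estimating these numbers is known as the {\it Smale--Pugh problem} (see \cite{gasull,HTV,smale}).

In \cite{linsneto}, answering a question of Pugh, Lins Neto showed that there is no bound independent of the degrees. Gasull and Llibre \cite{GL} proved that there are at most three limit cycles when $A$ or $B$ does not change sign, and Ilyashenko \cite{ily} gave, for a related class of equations, an upper bound that depends on the size of the coefficients. In \cite{AGY}, \'Alvarez, Gasull, and Yu obtained $\mathcal H(n,1)\geq n+2$ and $\mathcal H(1,n)\geq 2n+1$. Then, Huang, Torregrosa, and Villadelprat \cite{HTV} used second order Melnikov functions to prove that
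\begin{equation}\label{linear}
\mathcal H(n_1,n_2)\geq 2(n_1+n_2)-1,
\end{equation}
and Yu, Huang, and Liu \cite{YHL} showed that $\mathcal H(1,1)=3$. Recent work deals with piecewise smooth equations \cite{LH} and with rational solutions \cite{calderon}. To our knowledge, all the available lower bounds are linear in the degrees, and it has been open whether $\mathcal H(n,n)=O(n)$.

For general planar vector fields of degree $n$, the lower bound of order $n^2\log n$ of Christopher and Lloyd \cite{CL} was recently raised to $n^{2.221}$ by Liu, Qin, and Sun \cite{LQS} and to $n^4$ by Lundberg \cite{lundberg}. Finiteness in each degree is claimed in \cite{openai}. These lower bounds do not apply to \eqref{abel}, whose degree in $x$ is fixed.

In this paper, we show that the growth of $\mathcal H(n,n)$ is not linear. The limit cycles that we find bifurcate from a polycycle.

\subsection{Hyperbolic Polycycles and Power Chains}\label{sec:def}

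Let $X_\la$ be a $C^\infty$ family of vector fields on an oriented surface, with $\la$ near $0$ in a Euclidean space. A {\it hyperbolic polycycle} $\Gamma$ of $X_0$ consists of distinct hyperbolic saddles $p_1,\ldots,p_k$ and of orbits $\gamma_i$ going from $p_i$ to $p_{i+1}$, with indices modulo $k$. We always assume that a return map is defined on one side of $\Gamma$.

The saddles persist for small $\la$. If $\kappa_i^s(\la)<0<\kappa_i^u(\la)$ are the eigenvalues at $p_i$, its {\it hyperbolicity ratio} is $r_i(\la)=-\kappa_i^s(\la)/\kappa_i^u(\la)$. Take a section $\Sigma_i$ transversal to $\gamma_{i-1}$. On $\Sigma_i$, take a coordinate $u$ that depends smoothly on $\la$, vanishes on the stable separatrix of $p_i$, and is positive on the side of the return map. Let $d_i(\la)$ be the coordinate of the point where the unstable separatrix of $p_i$ meets $\Sigma_{i+1}$. The functions $r_i$ and $d_i$ are smooth, and $d_i(0)=0$.

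\begin{definition}
The polycycle $\Gamma$ is {\it neutral} if $r_1(0)\cdots r_k(0)=1$. In this case, $X_\la$ is a {\it nondegenerate unfolding} of $\Gamma$ if
\begin{equation}\label{Psi}
\Psi(\la)=\big(r_1(\la)\cdots r_k(\la)-1,\,d_1(\la),\ldots,d_k(\la)\big)
\end{equation}
is a submersion at $\la=0$.
\end{definition}

The usual model for the return map of such a family is the following.

\begin{definition}
Given $r\in(0,\infty)^k$ and $a\in\R^k$, the {\it power chain} of length $k$ with exponents $r$ is
\[
\Phi_{r,a}=f_k\circ\cdots\circ f_1,\qquad f_i(u)=u^{r_i}+a_i.
\]
It is defined at the points $u>0$ for which the argument of every $f_i$ is positive. A fixed point $u$ is {\it hyperbolic} if $\Phi_{r,a}'(u)\neq1$.
\end{definition}

This model goes back to Mourtada's work on hyperbolic polycycles \cite{mourtada90,mourtada91}. Upper bounds for its number of fixed points were studied by Panazzolo \cite{panazzolo}.

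\subsection{Main Results: Quadratic Lower Bounds}

Our first main result concerns the Smale--Pugh problem.

\begin{mtheorem}\label{thm:abel}
For every positive integer $m$, there are trigonometric polynomials $A$ and $B$, with $\deg A\leq 24m+4$ and $\deg B\leq 12m+2$, such that \eqref{abel} has at least $m^2-1$ positive hyperbolic limit cycles. In particular,
\[
\liminf_{n\to\infty}\frac{\mathcal H(n,n)}{n^2}\geq\frac1{576}.
\]
\end{mtheorem}

Theorem \ref{thm:abel} is proven in Section \ref{proof:abel}.

\begin{example}
For $m=100$, Theorem \ref{thm:abel} gives $\mathcal H(2404,1202)\geq 9999$, whereas \eqref{linear} gives $7211$. The new bound is the larger one for every $m\geq73$. Since $A$ and $B$ have only $72m+14$ coefficients, the number of limit cycles exceeds the number of parameters by an unbounded factor.
\end{example}

The quadratic count comes from our second main result.

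\begin{mtheorem}\label{thm:chain}
For every positive integer $m$, there is a power chain of length $k=8m+2$, with $r_1\cdots r_k=1$, that has at least $m^2-1$ hyperbolic fixed points.
\end{mtheorem}

Theorem \ref{thm:chain} is proven in Section \ref{proof:chain}.

One step of the proof resembles the device that Novaes and Silva \cite{NS}, following Teixeira \cite{teixeira}, used to compute Lyapunov coefficients of Filippov vector fields. They determine a half-return involution $\varphi$ implicitly from a fold $\mu$ satisfying $\mu\circ\varphi=\mu$. With $\mu(s)=s^2$ and $\varphi(s)=-s$, we write $F+F\circ\varphi$, for a rational function $F$, as a rational function of $\mu$. The new function makes sense even at the values of $\mu$ that have no real preimage, so it gives access to the values of $F$ at complex points, where a high power oscillates. We obtain about $m$ oscillations at each of $m$ scales. Each scale needs only four maps of its own, and $4m+1$ further maps are shared by all the scales.

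Producing real zeros from the turning of a high complex power is an old idea, found for instance in Wilmshurst's harmonic polynomials \cite{wilmshurst}. Our search for such a mechanism was prompted by Lundberg's complex analytic bound \cite{lundberg}. No result of these two papers is used below.

Our third main result passes from fixed points to limit cycles. It is a rescaling argument in the spirit of \cite{mourtada90,mourtada91}.

\begin{mtheorem}\label{thm:poly}
Let $X_\la$ be a nondegenerate unfolding of a neutral hyperbolic polycycle $\Gamma$ with ratios $r=(r_1(0),\ldots,r_k(0))$. Assume that, for some $a\in\R^k$, the chain $\Phi_{r,a}$ has $\ell$ hyperbolic fixed points. Then, there is a sequence $\la_n\to0$ such that $X_{\la_n}$ has $\ell$ hyperbolic limit cycles, all of which converge to $\Gamma$.
\end{mtheorem}

Theorem \ref{thm:poly} is proven in Section \ref{proof:poly}.

\subsection{Application: the Hilbert--Arnold Problem}

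The {\it cyclicity} of a polycycle in a family is the largest number of limit cycles that can converge to it simultaneously. The {\it elementary bifurcation number} $E(p)$ is the largest cyclicity of a polycycle with elementary singularities in a generic smooth $p$-parameter family of vector fields on the sphere. Ilyashenko and Yakovenko \cite{IY} proved that $E(p)$ is finite, and Kaloshin \cite{kaloshin} proved that $E(p)\leq 2^{25p^2}$. The lower bounds that we know for hyperbolic polycycles are linear in the number of saddles (see, for instance, \cite{BGS}). Dukov \cite{dukov} gave a linear upper bound for the multiplicity of the limit cycles born from a generic one. Their number, however, is not linear.

\begin{mtheorem}\label{thm:HA}
Let $m\geq1$ and $p\geq 8m+3$. There is a nonempty open set of $C^\infty$ $p$-parameter families of vector fields on the sphere, each of which contains a hyperbolic polycycle of cyclicity at least $m^2-1$. In particular,
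\[
E(p)\geq\left\lfloor\frac{p-3}{8}\right\rfloor^2-1\quad\text{for every } p\geq 11.
\]
\end{mtheorem}

Theorem \ref{thm:HA} is proven in Section \ref{proof:HA}.

\begin{remark}
We prove no upper bounds, and we do not claim that the quadratic order is optimal for $\mathcal H(n,n)$ or for $E(p)$. The proofs show that any improvement of Theorem \ref{thm:chain} carries over to both problems. For instance, if a chain of even length $k$ with $r_1\cdots r_k=1$ has $\ell$ hyperbolic fixed points, then $\mathcal H(3k-2,\,3k/2-1)\geq\ell$.
\end{remark}

\subsection{Structure of the paper}

In Section \ref{sec:fold}, we use folds and involutions to build an oscillating function. In Section \ref{sec:chain}, we superpose rescaled copies of this function and prove Theorem \ref{thm:chain}. Section \ref{sec:poly} recalls the leading term of the Dulac map and contains the proof of Theorem \ref{thm:poly}. In Section \ref{sec:abel}, we construct Abel equations having a polycycle with prescribed ratios, and we prove Theorems \ref{thm:abel} and \ref{thm:HA}.

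\section{Folds and involutions}\label{sec:fold}

Consider the fold $\mu(s)=s^2$ and its involution $\varphi(s)=-s$. If $F$ is a real rational function, then $F+F\circ\varphi$ is even. Hence, there is a real rational function $\mu_*F$ such that
\begin{equation}\label{fold}
F+F\circ\varphi=(\mu_*F)\circ\mu .
\end{equation}
This identity holds for complex $s$ as well. Applying it twice, we get
\begin{equation}\label{trace}
F(s)+F(-s)+F(\mathrm{i} s)+F(-\mathrm{i} s)=(\mu_*\mu_*F)(s^4).
\end{equation}

From now on, we fix a positive integer $m$ and set
\begin{equation}\label{F}
N=4m,\qquad F(s)=\frac{s^3}{(s-1)^N}.
\end{equation}

\begin{proposition}\label{prop:G}
There are real numbers $q_1,\ldots,q_N$ such that the function
\begin{equation}\label{G}
G(u)=\sum_{i=1}^N\frac{q_i}{u^{i}}-F\big((1+u)^{1/4}\big),\qquad u>0,
\end{equation}
has the following properties.
\begin{itemize}
\item[(a)] $|G(u)|\leq 3(1+u)^{-1/4}$ for every $u>0$.
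\item[(b)] There are $0<\xi_1<\cdots<\xi_m$ with $(-1)^{m+i-1}G(\xi_i)>0$ for $i=1,\ldots,m$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $u=s^4-1$. By \eqref{trace}, the sum
\[
F(s)+F(-s)+F(\mathrm{i} s)+F(-\mathrm{i} s)
\]
is a real rational function of $u$. Its only finite poles are at $s^4=1$, that is, at $u=0$, and they have order $N$. It vanishes at infinity because $N\geq4$. Therefore, it equals $\sum_{i=1}^N q_iu^{-i}$ for some real numbers $q_i$. With this choice, and with $s=(1+u)^{1/4}>1$, we have
\[
G(u)=F(-s)+2\operatorname{Re}F(\mathrm{i} s).
\]

Write $s=\tan\theta$, with $\theta\in(\pi/4,\pi/2)$. Then $1-\mathrm{i} s=e^{-\mathrm{i}\theta}/\cos\theta$ and $1+s=(\cos\theta+\sin\theta)/\cos\theta$. Since $N$ is even,
\[
F(\mathrm{i} s)=-\mathrm{i}\,s^3e^{\mathrm{i} N\theta}\cos^N\theta
\quad\text{and}\quad
F(-s)=-\frac{s^3\cos^N\theta}{(\cos\theta+\sin\theta)^N}.
\]
Thus,
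\begin{equation}\label{Gtheta}
G(u)=s^3\cos^N\theta\,\Big(2\sin N\theta-(\cos\theta+\sin\theta)^{-N}\Big).
\end{equation}
We have $\cos\theta+\sin\theta>1$ and $\cos\theta<1/s$. So $|G(u)|\leq 3s^{3-N}\leq 3/s$, which is (a).

For (b), take
\[
\theta_i=\frac{(m+i-1/2)\pi}{4m}\in\Big(\frac\pi4,\frac\pi2\Big)
\quad\text{and}\quad
\xi_i=\tan^4\theta_i-1,\qquad i=1,\ldots,m.
\]
Then $\sin N\theta_i=(-1)^{m+i-1}$, and \eqref{Gtheta} shows that $G(\xi_i)$ has this same sign.
\end{proof}

\section{Fixed points of power chains}\label{sec:chain}

This section contains the proof of Theorem \ref{thm:chain}. For $\rho>1$, define
\begin{equation}\label{M}
M(u)=\sum_{j=1}^m(-1)^{jm}\rho^{-j}\,G\big(u/\rho^{8j}\big),\qquad u>0.
\end{equation}

\begin{lemma}\label{lem:M}
If $\rho$ is large enough, then there are $0<u_1<\cdots<u_{m^2}$ such that $(-1)^{n-1}M(u_n)>0$ for $n=1,\ldots,m^2$.
\end{lemma}

\begin{proof}
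For $1\leq i,j\leq m$, put $n=(j-1)m+i$ and $u_n=\rho^{8j}\xi_i$. These points increase with $n$ if $\rho^8>\xi_m/\xi_1$. By Proposition \ref{prop:G}(a),
\[
\big|G(u_n/\rho^{8l})\big|\leq 3 \ \text{ for } l>j,
\qquad
\big|G(u_n/\rho^{8l})\big|\leq 3\,\xi_1^{-1/4}\rho^{-2(j-l)} \ \text{ for } l<j.
\]
Consequently,
\[
\big|\rho^{j}M(u_n)-(-1)^{jm}G(\xi_i)\big|
\leq 3\sum_{l>j}\rho^{j-l}+3\,\xi_1^{-1/4}\sum_{l<j}\rho^{l-j}
\leq\frac{3\big(1+\xi_1^{-1/4}\big)}{\rho-1}.
\]
The numbers $G(\xi_i)$ do not depend on $\rho$. Hence, for large $\rho$, the sign of $M(u_n)$ is $(-1)^{jm+m+i-1}=(-1)^{n-1}$.
\end{proof}

Fix such a $\rho$ and put $\sigma_j=\rho^{2j}$. Consider the following increasing analytic diffeomorphisms of $(0,\infty)$:
\[
h_i(u)=u^{i+1}\quad(1\leq i\leq N),
\qquad
g_j(u)=\big((u+\sigma_j^4)^{1/4}-\sigma_j\big)^{N+1}\quad(1\leq j\leq m).
\]

\begin{lemma}\label{lem:span}
There are real numbers $b_1,\ldots,b_N$ and $c_1,\ldots,c_m$ such that
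\[
M=\sum_{i=1}^N\frac{b_i}{h_i'}+\sum_{j=1}^m\frac{c_j}{g_j'}.
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\frac1{h_i'(u)}=\frac{u^{-i}}{i+1}
\quad\text{and}\quad
\frac1{g_j'(u)}=\frac{4\sigma_j^{3-N}}{N+1}\,F\Big(\big(1+u/\sigma_j^4\big)^{1/4}\Big).
\]
Since $\sigma_j^4=\rho^{8j}$, formula \eqref{G} shows that the $j$th term of \eqref{M} is a linear combination of $1/g_j'$ and $1/h_1',\ldots,1/h_N'$.
\end{proof}

The functions $1/h_i'$ are the same for every $j$. This is why the length of the chain below is of order $N+m$, rather than $Nm$.

\subsection{Proof of Theorem \ref{thm:chain}}\label{proof:chain}

Let $J\subset(0,\infty)$ be a compact interval that contains $u_1,\ldots,u_{m^2}$ in its interior. For small $\e>0$, set
\[
V_i(u)=h_i^{-1}\big(h_i(u)+\e b_i\big),\qquad
U_j(u)=g_j^{-1}\big(g_j(u)+\e c_j\big),
\]
and
\[
\Phi=U_m\circ\cdots\circ U_1\circ V_N\circ\cdots\circ V_1.
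\]
Each factor is the identity for $\e=0$. Thus, $\Phi$ is defined on $J$ for small $\e$ and, by Lemma \ref{lem:span},
\[
\Phi(u)=u+\e M(u)+O(\e^2)\quad\text{uniformly on } J.
\]
By Lemma \ref{lem:M}, we can fix $\e>0$ so that $\Phi(u_n)-u_n$ has sign $(-1)^{n-1}$ for every $n$.

We now check that $\Phi$ is a power chain. Denote the map $u\mapsto u^r+a$ by $[r,a]$. Applied from left to right, the $N+1$ maps
\[
[2,\e b_1],\quad\Big[\frac32,\e b_2\Big],\quad\ldots,\quad
\Big[\frac{N+1}{N},\e b_N\Big],\quad\Big[\frac1{N+1},\sigma_1^4\Big]
\]
send $u$ to $V_N\circ\cdots\circ V_1(u)+\sigma_1^4$. Put $\sigma_{m+1}=0$. For $j=1,\ldots,m$, the four maps
\[
\Big[\frac14,-\sigma_j\Big],\quad[N+1,\e c_j],\quad
\Big[\frac1{N+1},\sigma_j\Big],\quad[4,\sigma_{j+1}^4-\sigma_j^4]
\]
send $v+\sigma_j^4$ to $U_j(v)+\sigma_{j+1}^4$. For $\e=0$, all the arguments are positive on $J$, so we may assume that they are positive for our $\e$. The product of the exponents is $1$ in each group. Hence, $\Phi$ is a power chain of length $N+1+4m=8m+1$.

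Finally, append the map $[1,-\eta]$, where $\eta$ is a small regular value of $\Phi(u)-u$ on $J$. The resulting chain $\Phi-\eta$ has length $8m+2$, and the product of its exponents is $1$. Its displacement $\Phi(u)-u-\eta$ has only simple zeros in $J$ and still alternates in sign at $u_1,\ldots,u_{m^2}$. Therefore, this chain has at least $m^2-1$ hyperbolic fixed points. \qed

\section{Bifurcation of limit cycles from polycycles}\label{sec:poly}

We keep the notation of Section \ref{sec:def}. Let $D_i(\,\cdot\,;\la)$ be the transition map from $\{u>0\}\subset\Sigma_i$ to $\Sigma_{i+1}$ past the saddle $p_i$. We need the following standard description of its leading term (see \cite{mourtada90} and \cite{MV}).

\begin{lemma}\label{lem:dulac}
There are $u_0>0$ and a neighborhood of $\la=0$ such that, for $0<u<u_0$ and $\la$ in this neighborhood,
\[
D_i(u;\la)=d_i(\la)+u^{r_i(\la)}\big(C_i(\la)+S_i(u;\la)\big).
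\]
Here $C_i$ is continuous and positive, and both $S_i$ and $u\,\partial_uS_i$ tend to $0$ as $u\to0^+$, uniformly in $\la$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:poly}}\label{proof:poly}

Restrict the parameters to a submanifold of dimension $k+1$ on which the map \eqref{Psi} is a chart. We may then write $\la=(\nu,d_1,\ldots,d_k)$, where $r_1(\la)\cdots r_k(\la)=1+\nu$.

For small $\delta>0$ and small $\nu$, define the scales
\[
\delta_1=\delta,\qquad \delta_{i+1}=C_i(\nu,0)\,\delta_i^{\,r_i(\nu,0)},\qquad i=1,\ldots,k.
\]
Then $\delta_{k+1}=C(\nu)\delta^{1+\nu}$, where $C$ is continuous and positive. For small $\delta$, the function $\log C(\nu)+\nu\log\delta$ has opposite signs at $\nu=\pm|\log\delta|^{-1/2}$. So it has a zero $\nu(\delta)$ between these values. We take $\nu=\nu(\delta)$, so that
\begin{equation}\label{close}
\delta_{k+1}=\delta_1\quad\text{and}\quad \nu(\delta)\to0\ \text{ as }\ \delta\to0.
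\end{equation}
The logarithm of $\delta_i$ is $r_1(\nu,0)\cdots r_{i-1}(\nu,0)\log\delta+O(1)$. Hence, there is $\omega\in(0,1)$ such that $\delta^{1/\omega}\leq\delta_i\leq\delta^{\omega}$ for all $i$ and all small $\delta$.

Now choose
\[
\la=\la(\delta)=\big(\nu(\delta),\,a_1\delta_2,\ldots,a_k\delta_{k+1}\big),
\]
which tends to $0$ with $\delta$. Since $r_i$ is smooth, $r_i(\la)-r_i(\nu,0)=O(\delta^\omega)$, and so
\[
\delta_i^{\,r_i(\la)-r_i(\nu,0)}\to1.
\]
By Lemma \ref{lem:dulac},
\[
\frac{D_i(\delta_iv;\la)}{\delta_{i+1}}
=a_i+v^{r_i(\la)}\,\delta_i^{\,r_i(\la)-r_i(\nu,0)}\,
\frac{C_i(\la)+S_i(\delta_iv;\la)}{C_i(\nu,0)}
\longrightarrow a_i+v^{r_i(0)}
\]
in the $C^1$ topology on compact subsets of $(0,\infty)$.

Let $\Pi_\la=D_k\circ\cdots\circ D_1$ be the return map to $\Sigma_1$. On a compact subset of the domain of $\Phi_{r,a}$, the argument of each $f_i$ stays in a compact subset of $(0,\infty)$. We can therefore compose the above limits. By \eqref{close}, the map $v\mapsto\delta^{-1}\Pi_{\la(\delta)}(\delta v)$ is defined on that subset for small $\delta$, and it converges there to $\Phi_{r,a}$ in the $C^1$ topology.

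Hyperbolic fixed points persist under $C^1$ perturbations. Thus, $\Pi_{\la(\delta)}$ has $\ell$ hyperbolic fixed points for small $\delta$. They correspond to $\ell$ distinct hyperbolic limit cycles, since each of these orbits meets $\Sigma_1$ once. The limit cycles meet $\Sigma_i$ at points with coordinate $O(\delta_i)$, so they converge to $\Gamma$. \qed

\section{Abel equations with a prescribed polycycle}\label{sec:abel}

The change of variable $y=1/x$ transforms \eqref{abel}, for $x>0$, into $yy'=-B(t)y-A(t)$. The graphs of the solutions of this equation are the orbits in $\{y>0\}$ of the vector field
\begin{equation}\label{cyl}
\dot t=y,\qquad \dot y=-B(t)y-A(t),
\end{equation}
on the cylinder $(\R/2\pi\mathbb Z)\times\R$. In this section, we prove the following result, from which Theorems \ref{thm:abel} and \ref{thm:HA} will follow.

\begin{proposition}\label{prop:real}
Let $k=2K$ be even, and let $r\in(0,\infty)^k$ satisfy $r_1\cdots r_k=1$. There is an analytic $(k+1)$-parameter family of vector fields \eqref{cyl}, with $\deg A\leq 6K-2$ and $\deg B\leq 3K-1$, that is a nondegenerate unfolding of a neutral hyperbolic polycycle with ratios $r$. The periodic orbits corresponding to the fixed points of its return map are graphs of positive $2\pi$-periodic functions $y(t)$.
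\end{proposition}

\subsection{Preliminary Results}

Put $\psi(t)=\sin Kt$ and $t_i=i\pi/K$. Given a trigonometric polynomial $Q$ with $|Q|<1$, define
\begin{equation}\label{alphabeta}
\alpha=\psi\psi'(1-Q^2)\quad\text{and}\quad\beta=2\psi'Q+\psi Q'.
\end{equation}
For another trigonometric polynomial $R$, consider the vector field
\begin{equation}\label{family}
\dot t=y,\qquad \dot y=\beta(t)y+\alpha(t)+\psi(t)^2R(t).
\end{equation}

\begin{lemma}\label{lem:poly}
For every $R$, the points $p_i=(t_i,0)$, $i=1,\ldots,2K$, are hyperbolic saddles of \eqref{family}, with ratios
\begin{equation}\label{ratio}
\frac{1-(-1)^iQ(t_i)}{1+(-1)^iQ(t_i)}.
\end{equation}
For $R=0$, the graph of $y_0=\psi Q+|\psi|$ is a hyperbolic polycycle through these saddles, with a return map on its upper side.
\end{lemma}

\begin{proof}
The term $\psi^2R$ does not affect the linear part at $p_i$. This linear part has trace $\beta(t_i)=2(-1)^iKQ(t_i)$ and determinant $-\alpha'(t_i)=-K^2(1-Q(t_i)^2)$. Its eigenvalues are
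\[
\kappa_i^u=K\big((-1)^iQ(t_i)+1\big)>0
\quad\text{and}\quad
\kappa_i^s=K\big((-1)^iQ(t_i)-1\big)<0,
\]
which gives \eqref{ratio}.

The functions $y_\pm=\psi(Q\pm1)$ satisfy $y_\pm'-\beta=\psi'(\pm1-Q)$. Hence, $y_\pm(y_\pm'-\beta)=\alpha$, and their graphs are invariant for $R=0$. On each interval $(t_i,t_{i+1})$, the function $y_0$ is positive and equal to one of $y_\pm$. Its graph is therefore an orbit from $p_i$ to $p_{i+1}$. Near $p_i$, the region above the graph of $y_0$ is a hyperbolic sector, so the return map is defined on the upper side.
\end{proof}

Let $\tau_i=t_i-\pi/(2K)$ and $\Sigma_i=\{t=\tau_i\}$. For small $R$, the unstable separatrix of $p_i$ is the graph of a function $y_i^u$ on $[t_i,\tau_{i+1}]$, and its stable separatrix is the graph of a function $y_i^s$ on $[\tau_i,t_i]$. These functions depend analytically on $t$ and on the coefficients of $Q$ and $R$, and they are positive except at $t_i$. On $\Sigma_i$, we use the coordinate $u=y-y_i^s(\tau_i)$. Thus,
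\[
d_i=y_i^u(\tau_{i+1})-y_{i+1}^s(\tau_{i+1}).
\]
Let $\mathcal T_K$ be the space of trigonometric polynomials of degree at most $K$.

\begin{lemma}\label{lem:break}
For fixed $Q$, the map $R\mapsto(d_1,\ldots,d_{2K})$, defined near $0$ in $\mathcal T_K$, is a submersion at $R=0$.
\end{lemma}

\begin{proof}
Replace $R$ by $\e R$ in \eqref{family}. Let $\eta$ be the derivative of $y_i^u$, or of $y_{i+1}^s$, with respect to $\e$ at $\e=0$. Differentiating $yy'=\beta y+\alpha+\e\psi^2R$, we get
\[
(y_0\eta)'=\beta\eta+\psi^2R.
\]
On $(t_i,t_{i+1})$, define the positive function
\[
W_i(t)=\exp\Big(-\int_{\tau_{i+1}}^t\frac{\beta}{y_0}\Big).
\]
Then $(W_iy_0\eta)'=W_i\psi^2R$.

The one-sided slopes of $y_0$ at the ends of the interval are $\kappa_i^u$ and $\kappa_{i+1}^s$, and $\beta(t_j)=\kappa_j^u+\kappa_j^s$. If $r_j$ denotes the ratio \eqref{ratio} at $p_j$, it follows that
\[
W_i=O\big(|t-t_i|^{r_i-1}\big)\ \text{ near } t_i,
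\qquad
W_i=O\big(|t-t_{i+1}|^{1/r_{i+1}-1}\big)\ \text{ near } t_{i+1}.
\]
The saddles do not move with $\e$, so $y_0\eta$ vanishes to second order at the corresponding saddle. Hence, $W_iy_0\eta$ tends to $0$ there. Integrating along both separatrices, we obtain
\begin{equation}\label{melnikov}
\frac{\partial d_i}{\partial\e}\Big|_{\e=0}
=\frac1{y_0(\tau_{i+1})}\int_{t_i}^{t_{i+1}}W_i\,\psi^2R\,dt .
\end{equation}

Suppose that a nontrivial linear combination of the functionals \eqref{melnikov}, with coefficients $w_1,\ldots,w_{2K}$, vanishes on $\mathcal T_K$. Choose signs $e_i\in\{-1,1\}$ with $e_iw_i=|w_i|$. Let $I$ be the set of indices $i$ with $e_{i-1}\neq e_i$, where indices are taken modulo $2K$. The cardinality of $I$ is even and at most $2K$. Therefore,
\[
R(t)=\pm\prod_{i\in I}\sin\frac{t-t_i}{2}
\]
belongs to $\mathcal T_K$. With the right choice of sign, $R$ has sign $e_i$ on $(t_i,t_{i+1})$ for every $i$. By \eqref{melnikov}, the linear combination is positive at this $R$, which is a contradiction.
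\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}

For $i=1,\ldots,2K$, consider the normalized Fej\'er kernels
\[
L_i(t)=\left(\frac{\sin K(t-t_i)}{2K\sin\frac{t-t_i}{2}}\right)^2 .
\]
They are nonnegative trigonometric polynomials of degree $2K-1$. Their sum is $1$, and $L_i(t_j)$ equals $1$ for $i=j$ and $0$ otherwise.

For small $\nu$, put $r_1(\nu)=(1+\nu)r_1$ and $r_i(\nu)=r_i$ for $i>1$. Define
\[
Q_\nu=\sum_{i=1}^{2K}(-1)^i\,\frac{1-r_i(\nu)}{1+r_i(\nu)}\,L_i .
\]
Each value of $Q_\nu$ is a convex combination of numbers in $(-1,1)$, so $|Q_\nu|<1$. By Lemma \ref{lem:poly}, the vector field \eqref{family} with $Q=Q_\nu$ has ratios $r_i(\nu)$, whose product is $1+\nu$.

By Lemma \ref{lem:break}, there is a subspace $\mathcal T\subset\mathcal T_K$ of dimension $2K$ on which, for $\nu=0$, the map $R\mapsto(d_1,\ldots,d_{2K})$ has an invertible derivative at $0$. Take $\la=(\nu,R)\in\R\times\mathcal T$. The first component of $\Psi(\la)$ is $\nu$, so $D\Psi(0)$ is block triangular and invertible. Thus, the unfolding is nondegenerate.

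The family has the form \eqref{cyl} with $A=-\alpha-\psi^2R$ and $B=-\beta$. By \eqref{alphabeta},
\[
\deg A\leq\max\{2K+2(2K-1),\,3K\}=6K-2
\quad\text{and}\quad
\deg B\leq 3K-1.
\]

It remains to prove the last assertion. An orbit that starts on $\Sigma_i$ with small $u>0$ stays above the graph of $y_i^s$ for $\tau_i\leq t<t_i$. It does not tend to $p_i$, because it is not a stable separatrix. So it crosses $t=t_i$ with $y>0$, and then it stays above the graph of $y_i^u$ until it reaches $\Sigma_{i+1}$. Hence, $\dot t=y>0$ along every transition. A fixed point of the return map therefore gives the graph of a positive $2\pi$-periodic function. \qed

\subsection{Proof of Theorem \ref{thm:abel}}\label{proof:abel}

Let $\Phi_{r,a}$ be the chain given by Theorem \ref{thm:chain}. Its length is $2K$, with $K=4m+1$. For these exponents, Proposition \ref{prop:real} provides a nondegenerate unfolding of the form \eqref{cyl}, with
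\[
\deg A\leq 6K-2=24m+4\quad\text{and}\quad\deg B\leq 3K-1=12m+2.
\]
By the proof of Theorem \ref{thm:poly}, the return map of some member of this family has $m^2-1$ hyperbolic fixed points. By Proposition \ref{prop:real}, they correspond to positive $2\pi$-periodic solutions $y(t)$ of $yy'=-By-A$. Near these solutions, the return map is conjugate to the period map of \eqref{abel} by the change $x=1/y$. Thus, the functions $1/y(t)$ are $m^2-1$ positive hyperbolic limit cycles of \eqref{abel}.

Taking $m=\lfloor(n-4)/24\rfloor$ gives the bound for $\mathcal H(n,n)$. \qed

\subsection{Proof of Theorem \ref{thm:HA}}\label{proof:HA}

Take the chain $\Phi_{r,a}$ and the family of the previous proof, which has $8m+3$ parameters. If $p>8m+3$, add parameters on which the family does not depend. Identify the cylinder with the sphere minus two points, and multiply the family by a compactly supported function that equals $1$ near the polycycle. We get a smooth $p$-parameter family $X_\la$ on the sphere for which $\Psi(0)=0$ and $\Psi$ is a submersion at $0$.

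Let $\widetilde X_\la$ be a family close to $X_\la$ in the $C^\infty$ topology. Hyperbolic saddles and compact arcs of their separatrices depend smoothly on the vector field. Hence, the corresponding map $\widetilde\Psi$ is $C^1$-close to $\Psi$, and it has a zero $\tilde\la$ near $0$ at which it is a submersion. So $\widetilde X_{\tilde\la}$ has a neutral hyperbolic polycycle, and $\widetilde X_\la$ is a nondegenerate unfolding of it.

The ratios $\tilde r$ of this polycycle are close to $r$. Since hyperbolic fixed points persist, $\Phi_{\tilde r,a}$ has at least $m^2-1$ of them. By Theorem \ref{thm:poly}, the polycycle has cyclicity at least $m^2-1$.

Finally, a nonempty open set of families meets every residual set, so it contains generic families. This gives the bound for $E(p)$. \qed

\end{document}
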